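\documentclass[12pt,a4paper]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,bbm,enumerate,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\cok}{cok}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Law}{Law}
\DeclareMathOperator{\dTV}{d_{TV}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\one}{\mathbbm{1}}

\begin{document}
\title{The rank evolution of block bidiagonal matrices\\ with general entries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
M\'esz\'aros found a phase transition for the corank of three models of block bidiagonal matrices with uniform $n\times n$ blocks over $\F_q$. We determine the limiting behavior of the corank in all three models, for any number of blocks, when the entries are i.i.d.\ with an arbitrary nondegenerate law. The law may be as sparse as a constant times $\log n/n$.

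The limit depends on the law only through the probability $\lambda_n$ that a $2n\times n$ matrix has a nontrivial kernel. The limit laws of the uniform case persist if and only if $\lambda_n=o(q^{-n/2})$. For a fixed law on a prime field, this means that both the probability of a zero entry and the probability that two entries agree are less than $q^{-1/4}$.

Beyond this threshold, we find a deformation of the critical laws, Gaussian limits with an explicit variance, and between them a new phase described by reflected Brownian motion. Below the threshold, we also prove universality for the cokernels over the $p$-adic integers.
\end{abstract}

\section{Introduction}

The corank of a large square matrix with i.i.d.\ entries from $\F_q$ has a limiting distribution which is the same for all nondegenerate laws of the entries \cite{CRR,KK,Wood}. It is natural to ask whether the phase transitions of matrices with a geometric structure are equally insensitive to this law.

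M\'esz\'aros \cite{Mes} studied block bidiagonal matrices with $k$ block columns and uniform $n\times n$ blocks. He showed that the corank has a phase transition at $k\approx q^{n/2}$, and he found its limiting distribution below, at and above the critical point. Here we solve the same problem for general entries. Since $k$ is exponentially large, exponentially rare local events, such as a zero column, can compete with the mechanism behind this transition. We determine exactly when they do, and what the limits are in that case.

The table summarizes the results. In it, $t_n$ is the rescaled number of blocks, and $\ell_n\ge0$ measures the strength of the local events. Both are defined in \eqref{param}.
\[
\begin{array}{c|c|c}
\text{range}&\text{limit}&\text{result}\\\hline
t_n\to0&\text{as for uniform entries}&\text{Theorem~\ref{thmcrit}(a)}\\
t_n\to t\in(0,\infty)&\text{jump counts of a random walk}&\text{Theorem~\ref{thmcrit}(b),(c)}\\
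1\ll t_n=O(\ell_n^2)&\text{reflected Brownian motion}&\text{Theorem~\ref{thmbrown}}\\
t_n\gg(1+\ell_n)^2&\text{Gaussian}&\text{Theorem~\ref{thmgauss}}
\end{array}
\]

\subsection{The statement of the results}

Fix a prime power $q$. Throughout the paper, $n=2m$ is even. Let $A_{i,i}$ and $A_{i+1,i}$ $(i\ge1)$ be independent $n\times n$ matrices whose entries are i.i.d.\ copies of an $\F_q$-valued variable $\xi=\xi_n$. Set
\[
C_{2k}=\begin{pmatrix}A_{1,1}&&\\A_{2,1}&\ddots&\\&\ddots&A_{k,k}\\&&A_{k+1,k}\end{pmatrix}.
\]
Deleting the last block row gives the square matrix $C_{2k-1}$. Deleting the first $m$ and the last $m$ rows of $C_{2k+2}$ gives the square matrix $\widehat C_{2k}$. These are the three models of \cite{Mes}.

We call $\xi$ \emph{$\alpha$-balanced} if $\PP(\xi\in B)\le1-\alpha$ whenever $B$ is a single point or a set $a+b\mathbb K$, where $a,b\in\F_q$ and $\mathbb K$ is a proper subfield. Our standing assumption is that
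\begin{equation}\label{standing}
\xi_n\text{ is $\alpha_n$-balanced, where }\alpha_n\ge c_*\frac{\log n}{n}.
\end{equation}
Here $c_*$ is a large constant depending only on $q$. If $q$ is prime, every fixed nonconstant law satisfies \eqref{standing} for large $n$. We do not optimize $c_*$, but the order $\log n/n$ cannot be lowered: if $\PP(\xi\ne0)=\frac{\log n}{3n}$, then already $C_2$ has about $n^{1/3}$ zero columns.

Let $\lambda_n$ be the probability that a $2n\times n$ matrix of i.i.d.\ copies of $\xi_n$ has rank less than $n$. Given a sequence $k_n$ of positive integers, put
\begin{equation}\label{param}
\theta_n=\frac{q^{-m}}{q-1},\qquad\nu_n=\theta_n+\lambda_n,\qquad\kappa_n=\frac{\lambda_n}{\nu_n},\qquad\ell_n=\log_q\frac{\nu_n}{\theta_n},\qquad t_n=\nu_nk_n.
\end{equation}

The \emph{$(x,y,\kappa)$-walk} is the continuous time walk on $\Z$ which jumps
\[
a\to a+1\ \text{ at rate }\ b_a=xq^{-a}+\kappa,\qquad a\to a-1\ \text{ at rate }\ d_a=yq^a+\kappa.
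\]
For $\kappa\in[0,1]$, the \emph{$\kappa$-walk} is the case $x=y=1-\kappa$. The walk of \cite{Mes} is the $0$-walk. For a walk started at $a$, let $Z_{a,t}$ be its position and $D_{a,t}$ its number of downward jumps at time $t$. If $x>0$, we may also take $a=-\infty$, see Section~\ref{seccrit}.

For $u\ge0$, let $J_u$ have the limiting law of the corank of a uniform $(N+u)\times N$ matrix as $N\to\infty$. Taking these variables independent of the walk, set
\[
L_t=D_{0,t}+\max(Z_{0,t},0)+J_{|Z_{0,t}|}.
\]
All limits of random variables below are in distribution, and may be taken along subsequences.

\begin{theorem}\label{thmcrit}\hfill
\begin{enumerate}[(a)]
\item If $t_n\to0$, then $\dim\ker C_{2k_n}\to0$ and $\dim\ker\widehat C_{2k_n}\to J_0$. Moreover, $\dim\ker C_{2k_n-1}$ is at total variation distance $o(1)$ from the corank of a product of $k_n$ independent uniform $n\times n$ matrices.
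\item If $t_n\to t\in(0,\infty)$ and $\kappa_n\to\kappa<1$, then, in terms of the $\kappa$-walk,
\[
\dim\ker C_{2k_n}\to D_{-\infty,t},\quad\dim\ker C_{2k_n+1}-m\to D_{-\infty,t}+Z_{-\infty,t},\quad\dim\ker\widehat C_{2k_n}\to L_t.
\]
\item If $t_n\to t\in(0,\infty)$ and $\kappa_n\to1$, then $\dim\ker C_{2k_n}$ converges to a Poisson variable of mean $t$, and $\dim\ker\widehat C_{2k_n}$ converges to the variable $L_t$ of the $1$-walk. If $h_n$ are integers with $q^{m-\ell_n-h_n}\to x\in(0,\infty)$, then, in terms of the $(x,0,1)$-walk,
\[
\dim\ker C_{2k_n+1}-h_n\to D_{-\infty,t}+Z_{-\infty,t}.
\]
\end{enumerate}
\end{theorem}

For $\kappa<1$, the $\kappa$-walk has a reversible probability distribution $\pi$. Put $\gamma_a=\pi(a)b_a=\pi(a+1)d_{a+1}$ and
\begin{equation}\label{musigma}
\mu(\kappa)=\sum_{a\in\Z}\gamma_a,\qquad\beta_a=\frac1{\gamma_a}\sum_{i\le a}\pi(i)(\mu(\kappa)-d_i),\qquad\sigma^2(\kappa)=\sum_{a\in\Z}\gamma_a\left(\beta_a^2+(1-\beta_a)^2\right).
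\end{equation}
We will see that these functions extend continuously to $[0,1]$, with $\mu(1)=1$ and $\sigma^2(1)=2/3$. The centering constant is
\[
\mu_n=\lim_{k\to\infty}\frac{\E\dim\ker C_{2k}}{k\nu_n}.
\]

\begin{theorem}\label{thmgauss}
Assume that $t_n/(1+\ell_n)^2\to\infty$ and $\kappa_n\to\kappa\in[0,1]$. Let $Y_n$ be any of $\dim\ker C_{2k_n}$, $\dim\ker C_{2k_n+1}-m$ and $\dim\ker\widehat C_{2k_n}$. Then
\[
\frac{Y_n-\mu_nt_n}{\sigma(\kappa)\sqrt{t_n}}
\]
converges to a standard normal variable. Moreover, $\mu_n=\mu(\kappa_n)+O(n^{-3})$.
\end{theorem}

No upper bound on $k_n$ is required. For $\kappa=0$, the weight $\pi(a)$ is proportional to $q^{-a^2}$, and \eqref{musigma} gives a series for the constant $\sigma$ of \cite{Mes}.

The remaining range is empty for uniform entries. Let $B^+,B^-$ be independent standard Brownian motions. For $0\le z\le w$, let
\[
z+B^+-B^-+\Lambda^+-\Lambda^-
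\]
be the reflection of $z+B^+-B^-$ in $[0,w]$. This means that the process stays in $[0,w]$, the regulators $\Lambda^\pm$ are nondecreasing and start from $0$, and $\Lambda^+$ and $\Lambda^-$ increase only when the process is at $0$ and at $w$, respectively. Put $\Theta^\pm_z=B^\pm_1+\Lambda^\pm_1$. For $w=\infty$ we take $\Lambda^-=0$, and if also $z=\infty$, we take $\Lambda^+=0$.

\begin{theorem}\label{thmbrown}
Assume that $t_n\to\infty$ and $2\ell_n/\sqrt{t_n}\to w\in(0,\infty]$. Then
\begin{gather*}
\frac{\dim\ker C_{2k_n}-k_n\lambda_n}{\sqrt{t_n}}\to\Theta_0^-,\qquad
\frac{\dim\ker C_{2k_n+1}-m+\ell_n-k_n\lambda_n}{\sqrt{t_n}}\to\Theta_0^+,\\
\frac{\dim\ker\widehat C_{2k_n}-k_n\lambda_n}{\sqrt{t_n}}\to\max\left(\Theta^+_{w/2},\Theta^-_{w/2}\right).
\end{gather*}
\end{theorem}

For $w=\infty$, the first limit is normal and the third is the maximum of two independent normal variables. The second is $\max_{s\le1}(B^-_s+B^+_1-B^+_s)$, which has the law of the largest eigenvalue of a $2\times2$ GUE matrix \cite{Bar,GTW}.

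Every sequence $(\xi_n,k_n)$ satisfying \eqref{standing} has a subsequence covered by one of the three theorems. In particular, we obtain a sharp criterion for universality. We say that $(\xi_n)$ is in the \emph{uniform class} if the limit laws of \cite[Theorems 1.2, 1.3 and 1.5]{Mes} hold for it, where the centering constant of the Gaussian phase may depend on $\xi_n$.

\begin{corollary}\label{corthreshold}\hfill
\begin{enumerate}[(a)]
\item The sequence $(\xi_n)$ is in the uniform class if and only if $\lambda_n=o(q^{-n/2})$.
\item Let $q$ be prime, and let $\xi$ be nonconstant and independent of $n$. Then $\xi$ is in the uniform class if and only if
\[
\varrho(\xi):=\max\Big(\PP(\xi=0),\ \sum_{a\in\F_q}\PP(\xi=a)^2\Big)<q^{-1/4}.
\]
Otherwise, $\kappa_n\to1$.
\end{enumerate}
\end{corollary}

For $q=2$, the condition reads $0.159\ldots<\PP(\xi=1)<0.912\ldots$. A fair $0/1$ variable is in the uniform class for the primes $q\le13$, and for no larger prime. If the law depends on $n$, every $\kappa\in(0,1)$ can occur, see Section~\ref{secthreshold}.

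\subsection{Earlier work on universality}

Universality for square matrices over finite fields was proved by Charlap, Rees and Robbins \cite{CRR} and by Kahn and Koml\'os \cite{KK}, from whom we take the condition on subfields. Wood \cite{Wood} proved it for cokernels. The sharp sparsity threshold for square matrices was found by Lee \cite{Lee} and by Jung, Lee and Yu \cite{JLY}.

Nguyen and Van Peski \cite{NVP} found universal fluctuations for products of a slowly growing number of matrices. The closest result to ours is that of M\'esz\'aros \cite{MesTri}, who proved the same fluctuations for a class of block triangular matrices containing $C_{2k-1}$, assuming $\log k=o(n)$. For $N\times N$ band matrices with Haar entries, the transition occurs at band width $\log_pN$ \cite{MesBand}, and Rajagopal \cite{Raj} proved universality for band width $(\log N)^{1+\delta}$. Both of these universality results concern the subcritical phase.

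Lvov \cite{Lvov1} compared i.i.d.\ and uniform matrices by replacing one column at a time. We use his idea in Lemma~\ref{lemswap}. In \cite{Lvov2}, he applied his estimate to products of exponentially many matrices. Over $\F_p$, the error for each factor is $O\big(e^{\varepsilon n}(\sum_a\PP(\xi=a)^2)^{n/2}\big)$. This bound exceeds $p^{-n/2}$, so adding up such errors cannot reach the critical point of \cite{Mes}.

The value $\sigma^2(1)=2/3$ has a counterpart in queueing theory, where it is the limiting variance rate of the output of a balanced $M/M/1/K$ queue. See Nazarathy and Weiss \cite{NW}.

\subsection{Universality of the cokernel}

The three models can also be defined over $\Z_p$. The cokernel of a matrix with $N$ columns is the quotient of $\Z_p^N$ by its row space. In the next theorem, the entries need not be identically distributed.

\begin{theorem}\label{thmcok}
Fix a prime $p$, an integer $e\ge1$ and $\varrho<p^{-1/4}$. There is a $c>0$ such that the following holds for all large $n$ and all $k$. Assume that the entries of the blocks are independent elements of $\Z_p$, and that each entry $\xi$ satisfies $\varrho(\xi\bmod p)\le\varrho$. Let $C$ be one of $C_{2k}$, $C_{2k-1}$ and $\widehat C_{2k}$, and let $C^H$ be the same model with Haar entries. Then
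\[
\dTV\left(\cok(C)\otimes\Z/p^e\Z,\ \cok(C^H)\otimes\Z/p^e\Z\right)\le\exp(-cn)\left(1+kp^{-n/2}\right).
\]
\end{theorem}

This covers the whole critical window. The constant $p^{-1/4}$ is optimal, since the conclusion fails for $\varrho=p^{-1/4}$ and $e=1$ by the proof of Corollary~\ref{corthreshold}.

\subsection{The main ideas of the proofs -- Comparison with a Markov chain}\label{secideas}

Put $M_{2i-1}=A_{i,i}^T$ and $M_{2i}=A_{i+1,i}$. Starting from a deterministic subspace $V_0\subset\F_q^n$, define
\[
V_j=(M_jV_{j-1})^\perp,\qquad K_j=V_{j-1}\cap\ker M_j,\qquad\delta_j=\dim K_j,\qquad X_j=n-\dim V_j.
\]
Then $X_j=n-X_{j-1}-\delta_j$. For $V_0=\F_q^n$, Lemma~\ref{lemker} shows that $X_j=\rank C_j-\rank C_{j-1}$. M\'esz\'aros proved that these rank increments form a Markov chain when the entries are uniform. For general entries, the next step depends on the subspace $V_j$ and not only on its dimension. We show that $(X_j)$ is nevertheless close to a Markov chain.

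Let $\mathsf p_x$ be the law of the corank of a uniform $n\times(n-x)$ matrix, and let $\mathsf e_i$ be the point mass at $i$. Put
\[
\mathsf p_x^*=(1-\lambda_n)\mathsf p_x+\lambda_n\mathsf e_1\quad(0\le x<n),\qquad\mathsf p_n^*=\mathsf e_0.
\]
Let $X^*_0=X_0$ and $X^*_j=n-X^*_{j-1}-\delta^*_j$, where, given the past, $\delta_j^*$ has law $\mathsf p^*_{X^*_{j-1}}$.

\begin{theorem}\label{thmcompare}
There is a $c>0$ depending only on $q$ such that for all $V_0$ and $N$,
\[
\dTV\left((X_j)_{j\le N},(X^*_j)_{j\le N}\right)=O\left(n^2e^{-c\alpha_nn}(1+N\nu_n)\right).
\]
\end{theorem}

The point is that the error is proportional to the number of nonzero $\delta_j$, which is far smaller than $N$. The error of one step is governed by the vectors $v\in V_j$ for which $M_{j+1}v$ is far from uniform. The vectors of this kind in $\ker M_j^T$ produce the term $\lambda_n\mathsf e_1$. An $\ell^2$ estimate shows that the others are negligible.

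After rescaling time, $X^*_{2i}-m$ behaves like the $\kappa_n$-walk. When $\kappa_n$ is close to $1$, this is nearly a simple random walk reflected at $\pm\ell_n$, which explains the time scale $\ell_n^2$. For very large $k_n$, Theorem~\ref{thmcompare} gives no information. There we cut the matrix into independent pieces and bound their interaction by the Efron--Stein inequality.

\subsection{The structure of the paper}

Section~\ref{secchain} collects basic facts about the two processes. Section~\ref{secstruct} contains the estimates that use the law of the entries, and deduces Corollary~\ref{corthreshold}. Theorem~\ref{thmcompare} is proved in Section~\ref{seccompare}. In Section~\ref{secwalk}, we express the coranks in terms of the $\kappa_n$-walk. Sections~\ref{seccrit}, \ref{secgauss} and~\ref{secbrown} treat the critical, the Gaussian and the intermediate phase. Section~\ref{seccok} deals with cokernels.

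We always assume that $n$ is large, and we often drop the index $n$. Unless stated otherwise, implied constants depend only on $q$. We write $\cF_j=\sigma(M_1,\dots,M_j)$ and $x_+=\max(x,0)$.

\section{The chain of subspaces}\label{secchain}

For $j\ge2$ we have $V_{j-1}^\perp=M_{j-1}V_{j-2}$, and so
\begin{equation}\label{twostep}
v\in V_j\quad\Longleftrightarrow\quad M_j^Tv=M_{j-1}u\text{ for some }u\in V_{j-2}.
\end{equation}
Note also that $X_{2i}=X_{2i-2}+\delta_{2i-1}-\delta_{2i}$ and $\dim V_{2k+1}=X_{2k}+\delta_{2k+1}$. Let $D'_k=\sum_{i\le k}\delta_{2i}$.

\begin{lemma}\label{lemker}
If $V_0=\F_q^n$, then
\[
\dim\ker C_{2k}=D'_k\qquad\text{and}\qquad\dim\ker C_{2k+1}=D'_k+\dim V_{2k+1}.
\]
If $V_0=0\oplus\F_q^m$, then $D'_k$ is the corank of $C_{2k}$ with its first $m$ rows deleted, and
\[
\dim\ker\widehat C_{2k}=D'_k+\dim(V_{2k+1}\cap\ker M'),
\]
where $M'$ consists of the first $m$ rows of $M_{2k+2}$.
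\end{lemma}
\begin{proof}
Let $S_i$ be the space of tuples $(v_1,\dots,v_i)$ with $A_{1,1}v_1\in V_0^\perp$ and $A_{l+1,l}v_l+A_{l+1,l+1}v_{l+1}=0$ for $l<i$. Let $S_i'$ be the subspace where also $A_{i+1,i}v_i=0$, and let $S_0'=0$. By \eqref{twostep} and induction, the projection to $v_i$ maps $S_i$ onto $V_{2i-1}$. Its kernel is $S'_{i-1}\times\{0\}$, and $S_i'$ is the preimage of $K_{2i}$. Hence $\dim S_k'=D'_k$, and the preimage in $S_{k+1}$ of a subspace $V\subset V_{2k+1}$ has dimension $D'_k+\dim V$. All the statements follow.
\end{proof}

We will use the standard facts
\begin{equation}\label{unif}
\mathsf p_x(0)=\prod_{i=x+1}^n(1-q^{-i}),\qquad\mathsf p_x(i)=O\left(q^{-i(x+i)}\right).
\end{equation}
The second one is a union bound over $i$-dimensional subspaces. In particular, $1-\mathsf p^*_x(0)\ge q^{-x-1}$ for $x<n$. Put $r(x)=q^{-x}+q^{x-n}$.

\begin{lemma}\label{lemactivity}
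For every starting point,
\[
\sum_{j=0}^N\E\left(r(X^*_j)+\delta^*_{j+1}\right)=O(n+N\nu).
\]
This remains true if $\lambda$ is replaced by $0$ in the definitions of $X^*$ and $\nu$.
\end{lemma}
\begin{proof}
As in \cite[Section 6]{Mes}, we compare the steps towards $m$ and away from $m$. We have
\[
|X^*_j-m|=|X^*_{j-1}-m|-\delta^*_j+2o_j,\qquad\text{where }o_j=\left(\delta^*_j-(m-X^*_{j-1})_+\right)_+.
\]
If $o_j>0$, then $\delta_j^*\ge1$ and $X^*_{j-1}+\delta^*_j>m$. Thus \eqref{unif} gives $\E o_j\le\lambda+\sum_{i\ge1}O(iq^{-im})=O(\nu)$. Summing over $j$ gives the bound on $\sum\E\delta_j^*$. The rest follows from $\E q^{-X_j^*}\le q\,\E\delta^*_{j+1}+q^{-n}$ and $q^{X_j^*-n}\le q^{-X^*_{j+1}}$.
\end{proof}

The next lemma is a form of step by step maximal coupling. It allows us to use estimates for a Markov chain while we compare another process with it.

\begin{lemma}\label{lemweights}
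Let $(O_j)$ be a process with finitely many states. Let $(O_j^*)$ be a Markov chain with transition kernels $P_j$ and the same deterministic starting point. There are variables $1=W_0\ge W_1\ge\dots\ge0$, where $W_j$ is a function of $O_0,\dots,O_j$, with the following properties.
\begin{enumerate}[(a)]
\item $\E W_jg(O_0,\dots,O_j)\le\E g(O_0^*,\dots,O_j^*)$ for all $g\ge0$.
\item For any $\sigma$-algebras $\mathcal G_j\supset\sigma(O_0,\dots,O_j)$,
\[
\dTV\left((O_j)_{j\le N},(O^*_j)_{j\le N}\right)\le\sum_{j<N}\E\,W_j\dTV\left(\Law(O_{j+1}\mid\mathcal G_j),P_j(O_j,\cdot)\right).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Q_j=\Law(O_{j+1}\mid O_0,\dots,O_j)$, and set
\[
W_{j+1}=W_j\min\left(1,P_j(O_j,O_{j+1})/Q_j(O_{j+1})\right).
\]
The probability of a path of $O$, multiplied by its weight, is at most the probability of the same path for $O^*$. This gives (a), and bounds the distance in (b) by $1-\E W_N$. Finally, $\E(W_j-W_{j+1})=\E W_j\dTV(Q_j,P_j(O_j,\cdot))$, and by convexity this can only increase if we condition on $\mathcal G_j$ instead.
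\end{proof}

\section{Structured vectors}\label{secstruct}

Fix a nontrivial additive character $\chi$ of $\F_q$. Let $\boldsymbol\xi$ be a vector of $n$ independent copies of $\xi$. For $v\in\F_q^n$, put
\[
\varphi(v)=\E\chi(\boldsymbol\xi\cdot v),\qquad z(v)=\PP(\boldsymbol\xi\cdot v=0),\qquad\rho(v)=\max_a\PP(\boldsymbol\xi\cdot v=a).
\]
The following division of the vectors into two classes is in the spirit of \cite{KK,Wood}.

\begin{lemma}\label{lemstruct}
There is a $c>0$ depending only on $q$ such that, if $c_*$ is large enough, the following hold with $\eta=e^{-c\alpha n}$ and some $\cS\subset\F_q^n\setminus\{0\}$.
\begin{enumerate}[(a)]
\item $\sum_{v\in\cS}\rho(v)^n\le\eta$.
\item If $v\notin\cS\cup\{0\}$, then $|\varphi(v)|\le\eta$ and $\rho(v)^n\le2q^{-n}$.
\item We have $\lambda\le\eta$. The kernel $E$ of a $2n\times n$ matrix of i.i.d.\ copies of $\xi$ satisfies $\PP(\dim E>i)\le\eta^i\lambda$ for all $i\ge0$.
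\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Sigma=\{a:\PP(\xi=a)\ge\alpha/q\}$, and let $a_0\in\Sigma$ be a most likely value. Since $\PP(\xi\in\Sigma)>1-\alpha$, the set $\Sigma$ is not a point and lies in no set $a+b\mathbb K$ with $\mathbb K$ a proper subfield. Let $H\ne0$ be the additive group generated by $\Sigma-a_0$. Then $G=\{s:\chi(sH)=\{1\}\}$ is a proper additive subgroup. If $s\notin G$, then $\chi(sa)\ne\chi(sa_0)$ for some $a\in\Sigma$. Since $\PP(\xi=a)\PP(\xi=a_0)\ge\alpha/q^2$, this gives $|\E\chi(s\xi)|\le e^{-c_0\alpha}$ with $c_0=c_0(q)>0$. Therefore
\[
|\varphi(tv)|\le e^{-c_0\alpha N_v(t)},\qquad\text{where }N_v(t)=|\{l:tv_l\notin G\}|.
\]

Let $\varepsilon=\varepsilon(q)>0$ be chosen later. Let $\Gamma(v)$ be the additive group generated by $\{t:N_v(t)\le\varepsilon n\}$, and set $\cS=\{v\ne0:\Gamma(v)\ne0\}$. Fourier inversion gives
\[
\rho(v)\le\frac1q\sum_t|\varphi(tv)|\le\frac{|\Gamma(v)|}q+e^{-c_0\alpha\varepsilon n}.
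\]
So $\rho(v)^n\le2(|\Gamma(v)|/q)^n$ if $c_*$ is large, and (b) follows.

Fix a subgroup $\Gamma\ne0$, and let $\Gamma H$ be the additive group generated by the products of elements of $\Gamma$ and $H$. If $\Gamma(v)=\Gamma$, then all but at most $q\varepsilon n$ coordinates of $v$ satisfy $\chi(v_l\Gamma H)=\{1\}$. Thus there are at most $\mathcal N(q/|\Gamma H|)^n$ such vectors, where $\mathcal N$ is the number of vectors with at most $q\varepsilon n$ nonzero coordinates.

Assume that $\Gamma\ne\F_q$, and pick $h\in H\setminus\{0\}$. We claim that $\Gamma H\ne\Gamma h$. Otherwise, the subfield $\mathbb K=\{x:x\Gamma\subset\Gamma\}$ contains $h^{-1}H$, so $\Sigma\subset a_0+h\mathbb K$. This forces $\mathbb K=\F_q$, and hence $\Gamma=\F_q$. Thus $|\Gamma H|\ge2|\Gamma|$, and this $\Gamma$ contributes at most $2\mathcal N2^{-n}$ to the sum in (a).

If $\Gamma(v)=\F_q$, then $v$ has $s\le q\varepsilon n$ nonzero coordinates. By averaging, $N_v(t)\ge s/2$ for some $t$. Hence
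\[
\rho(v)\le1-\frac{1-e^{-c_0\alpha s/2}}q\le e^{-c_1\min(1,\alpha s)}
\]
with $c_1=c_1(q)>0$. These vectors contribute at most $\mathcal Ne^{-c_1n}+\sum_{s\ge1}(qne^{-c_1\alpha n})^s$. We obtain (a) by choosing $\varepsilon$ so that $\mathcal N\le\min(2,e^{c_1})^{n/2}$.

For (c), expose the columns one by one. A vector in a given subspace of $\F_q^{2n}$ of dimension at most $n$ is determined by some fixed set of $n$ coordinates. So each column lies in the span of the previous ones with conditional probability at most $(1-\alpha)^n$; this is Odlyzko's bound. The number of such columns is $\dim E$. Stopping at the $i$th one gives $\PP(\dim E>i)\le n(1-\alpha)^n\PP(\dim E\ge i)$.
\end{proof}

By decreasing $c$ and then increasing $c_*$, we may assume from now on that
\[
q^{-m}\le\eta\le n^{-30},\qquad\text{and so}\qquad\nu\le2\eta.
\]

\subsection{Replacing the rows}

We state the next lemma also over $\Z/p^e\Z$, where we take $\chi(a)=\exp(2\pi ia/p^e)$.

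\begin{lemma}\label{lemswap}
Let $R$ be $\F_q$ or $\Z/p^e\Z$, and let $V\subset R^n$ be a submodule. Let $M$ be an $s\times n$ matrix with independent rows $\boldsymbol\xi_i$, and let $U$ be an independent uniform $s\times n$ matrix. Let $L_i$ be the set of vectors of $V$ annihilated by the first $i-1$ rows of $M$ and the last $s-i$ rows of $U$. Then
\[
\dTV(V\cap\ker M,V\cap\ker U)\le\sum_{i=1}^s\E\min\Big(1,\sum_{v\in L_i\setminus\{0\}}|\varphi_i(v)|\Big),\qquad\text{where }\varphi_i(v)=\E\chi(\boldsymbol\xi_i\cdot v).
\]
\end{lemma}
\begin{proof}
Replace the rows one at a time. At the $i$th step, condition on the other rows. The kernel is then determined by the restriction of the $i$th row to $L_i$, which is an element of $\operatorname{Hom}_R(L_i,R)$. The characters of this group are $\psi\mapsto\chi(\psi(v))$ for $v\in L_i$. The nontrivial Fourier coefficients of the restriction are $\varphi_i(v)$ for the row of $M$, and $0$ for the row of $U$. Fourier inversion gives the bound.
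\end{proof}

For i.i.d.\ entries over $\F_q$, we have $\PP(v\in L_i)\le\max(z(v),1/q)^{s-1}$ and $\max(z(v),1/q)\le\rho(v)$. So for $s\le n$, Lemma~\ref{lemstruct}(b) yields
\begin{equation}\label{swap}
\dTV(V\cap\ker M,V\cap\ker U)\le qn\Big(2\eta q^{-s}|V|+\sum_{v\in V\cap\cS}\max(z(v),1/q)^s\Big).
\end{equation}

\subsection{The threshold -- The proof of Corollary~\ref{corthreshold}}\label{secthreshold}

If $\lambda_n=o(\theta_n)$, then $\kappa_n\to0$, $\ell_n\to0$ and $t_n\sim k_n\theta_n$. This includes uniform entries, so Theorems~\ref{thmcrit} and~\ref{thmgauss} give the laws of \cite{Mes}.

Conversely, assume that $\lambda_n\ge\varepsilon\theta_n$ for infinitely many $n$, and take $k_n=\lceil t/\theta_n\rceil$. The block columns are independent, so for these $n$,
\[
\PP(\ker C_{2k_n}\ne0)\ge1-(1-\lambda_n)^{k_n}\ge1-e^{-\varepsilon t}.
\]
For uniform entries, this probability is at most $k_n^2q^{-n}$ by \cite[Section 7.1]{Mes}, and $k_n^2q^{-n}\to(q-1)^2t^2$. Choosing a small $t$ proves (a).

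For (b), write $\varrho=\varrho(\xi)$. Considering zero columns, and $m$ disjoint pairs of columns which may be equal, we get
\[
\lambda_n\ge1-(1-\varrho^{2n})^m\sim m\varrho^{2n}.
\]
If $v$ has one nonzero coordinate, then $z(v)=\PP(\xi=0)$. If it has at least two, condition on all but two of the corresponding entries. The Cauchy--Schwarz inequality then gives $z(v)\le\sum_a\PP(\xi=a)^2$. If $v$ has more than $\sqrt n$ nonzero coordinates, then $z(v)\le1/q+\exp(-\Omega_\xi(\sqrt n))$, because $q$ is prime. A union bound gives
\[
\lambda_n\le e^{o(n)}\varrho^{2n}+2q^{-n}.
\]
Thus $\lambda_n/\theta_n$ tends to $0$ if $\varrho<q^{-1/4}$, and to $\infty$ otherwise. \qed

\medskip
For $q$ prime and $s>0$, let $\PP(\xi_n=0)=(s\theta_n/n)^{1/(2n)}$, and let the other values be equally likely. By the same estimates, zero columns give the main contribution to $\lambda_n$. Hence $\lambda_n\sim s\theta_n$ and $\kappa_n\to s/(1+s)$.

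\section{Comparison with a Markov chain -- The proof of Theorem~\ref{thmcompare}}\label{seccompare}

Let $W_j$ be the weights of Lemma~\ref{lemweights} for $X$ and $X^*$, and put $\Xi=n+N\nu$. By Lemma~\ref{lemactivity}, Lemma~\ref{lemweights}(a) and the inequality $\sum_j(W_{j-1}-W_j)\le1$,
\begin{equation}\label{activity}
\sum_{j=0}^N\E W_jr(X_j)+\sum_{j=1}^N\E W_{j-1}\one(\delta_j>0)=O(\Xi).
\end{equation}
Let $T(u,v)=\PP(M_1u=M_2^Tv)$. This kernel is symmetric, and
\begin{equation}\label{Tbound}
T(u,v)\le\min(\rho(u),\rho(v))^n.
\end{equation}
Put $\omega(v)=\max(z(v),1/q)^n\le\rho(v)^n$ and
\[
\Omega_j=\sum_{v\in\cS}\omega(v)\one\left(v\in V_j,\ M_j^Tv\ne0\right).
\]

\begin{lemma}\label{lemOmega}
We have $\sum_{j=1}^N\E W_{j-1}\Omega_j=O(\eta\Xi)$.
\end{lemma}
\begin{proof}
For $v\in\cS$, let $F_j(v)=\E W_{j-1}\one(v\in V_j,\ M_j^Tv\ne0)$, and let $F=\sum_{j=1}^NF_j$. We have to bound the inner product $\langle\omega,F\rangle$ on $\cS$.

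Let $j\ge3$. Using $W_{j-1}\le W_{j-2}$, \eqref{twostep} and Lemma~\ref{lemstruct}(b), we get
\[
F_j(v)\le\E W_{j-2}\sum_{u\in V_{j-2}\setminus\{0\}}T(u,v)\le2\,\E W_{j-2}q^{-X_{j-2}}+\sum_{u\in\cS}T(u,v)\left(\omega(u)+F_{j-2}(u)\right).
\]
Here $\omega(u)$ bounds the probability that $M_{j-2}^Tu=0$. Let $\bar T$ be the restriction of $T$ to $\cS\times\cS$. Summing over $j$ and using $F_1,F_2\le1$ and \eqref{activity}, we obtain the pointwise inequality
\[
F\le O(\Xi)\mathbf 1+N\bar T\omega+\bar TF.
\]
The matrix $\bar T$ is nonnegative and symmetric, and its row sums are at most $\eta$. So its norm is at most $\eta$ on both $\ell^\infty$ and $\ell^2$. Also, $\langle\omega,\mathbf 1\rangle\le\eta$, and Lemma~\ref{lemstruct}(c) gives
\[
\|\omega\|_2^2\le\sum_{v\ne0}z(v)^{2n}+q^{-n}=\E(|E|-1)+q^{-n}=O(\nu).
\]
Iterating the pointwise inequality, we conclude that
\[
\langle\omega,F\rangle\le\sum_{i\ge0}\eta^{i+1}\left(O(\Xi)+N\|\omega\|_2^2\right)=O(\eta\Xi).\qedhere
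\]
\end{proof}

Given $\cF_j$, it is already known whether $\ker M_j^T$ meets $\cS$. To see the rate $\lambda$, we therefore have to consider two steps together.

\begin{lemma}\label{lemtwo}
Let $j\ge1$ and $x=n-X_{j-1}$. Write $\PP'$ and $\E'$ for conditioning on $\cF_{j-1}$. Then
\begin{multline*}
\sum_i\left|\PP'(\delta_j=0,\ \delta_{j+1}=i)-\PP'(\delta_j=0)\,\mathsf p^*_x(i)\right|\\=O(n)\left(\E'\Omega_j+\eta r(x)+\eta\lambda+\eta\,\PP'(\delta_j>0)\right).
\end{multline*}
\end{lemma}
\begin{proof}
We write $\approx$ for equality up to an $\ell^1$ error of the size allowed in the statement. Let
\[
\cA=\{\delta_j=0\},\qquad\cB=\{\cS\cap\ker M_j^T\ne\emptyset\},\qquad E=\ker M_j^T\cap\ker M_{j+1}.
\]
Then $\PP'(\cB)\le\eta$, $\PP'(E\ne0)=\lambda$ and $E\subset K_{j+1}$. On $\cA$ we have $|V_j|=q^{n-x}$.

On $\cB^c$, the sum of $\omega$ over $V_j\cap\cS$ equals $\Omega_j$. So \eqref{swap} gives
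\begin{equation}\label{offB}
\PP'(\cA\cap\cB^c,\ \delta_{j+1}=\cdot\,)\approx\PP'(\cA\cap\cB^c)\,\mathsf p_x.
\end{equation}

If $K_{j+1}\ne E$, then $M_{j+1}$ annihilates some $v\in V_j$ with $M_j^Tv\ne0$. A union bound gives
\[
\PP'(\cA\cap\cB,\ K_{j+1}\ne E)\le\E'\Omega_j+2\eta q^{-x}.
\]
Next, $\PP'(\dim E\ge2)\le\eta\lambda$. The probability that $E$ contains a nonzero vector outside $\cS$ is at most $4q^{-n}\le4\eta r(x)$. If $E$ meets $\cS$, then $\cB$ occurs and $\ker M_{j+1}$ meets $\cS$. The last event has probability at most $\eta$ and is independent of $\cF_j$. Thus
\[
0\le\lambda-\PP'(\cA\cap\cB,\ E\ne0)\le4\eta r(x)+\eta\,\PP'(\cA^c).
\]
Together with $\|\mathsf p_x-\mathsf e_0\|_1=O(q^{-x})$, these estimates give
\[
\PP'(\cA\cap\cB,\ \delta_{j+1}=\cdot\,)\approx\PP'(\cA\cap\cB)\,\mathsf e_0+\lambda(\mathsf e_1-\mathsf e_0)\approx\PP'(\cA\cap\cB)\,\mathsf p_x+\lambda(\mathsf e_1-\mathsf e_0).
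\]
Adding \eqref{offB}, we get
\[
\PP'(\cA,\ \delta_{j+1}=\cdot\,)\approx\PP'(\cA)\,\mathsf p_x+\lambda(\mathsf e_1-\mathsf e_0).
\]
The right hand side differs from $\PP'(\cA)\,\mathsf p_x^*$ by $O(\lambda r(x)+\lambda\PP'(\cA^c))$. This includes the case $x=n$, where $r(x)\ge1$. Since $\lambda\le\eta$, the lemma follows.
\end{proof}

Now apply Lemma~\ref{lemweights}(b) with $\mathcal G_0$ trivial and $\mathcal G_j=\sigma(\cF_{j-1},\delta_j)$. By \eqref{swap} and Lemma~\ref{lemstruct}, the law of $\delta_{j+1}$ given $\cF_j$ is always within $O(n\eta)$ of $\mathsf p^*_{X_j}$. Hence the same holds given $\mathcal G_j$. By \eqref{activity}, the term $j=0$ and the events $\{\delta_j>0\}$ contribute $O(n\eta\Xi)$ in total.

On the events $\{\delta_j=0\}$, we use $W_j\le W_{j-1}$ and Lemma~\ref{lemtwo}, noting that $r(x)=r(X_{j-1})$. By \eqref{activity} and Lemma~\ref{lemOmega}, they also contribute $O(n\eta\Xi)$. This proves Theorem~\ref{thmcompare}.

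\section{From the coranks to the walk}\label{secwalk}

Consider the $\kappa$-walk with $1-\kappa=q^{-\ell}>0$. Its rates are $b_a=q^{-a-\ell}+\kappa$ and $d_a=b_{-a}$. Let $\mathcal Q$ be its generator. We write $Z_t$ and $D_t$ when the starting point is understood. For $a\ge0$,
\begin{equation}\label{rates}
b_a\le1\le d_a\qquad\text{and}\qquad d_a\ge q^{a-\ell}.
\end{equation}
So the walk moves away from $0$ at rate at most $2$. As in \cite[Lemma 4.1]{Mes}, it follows that the number of jumps up to time $t$ is stochastically dominated by $|Z_0|+2\,\mathrm{Pois}(2t)$. In particular, there is no explosion, and Dynkin's formula applies to functions of exponential growth.

When we assume that $|Z_0|\le\ell+O(1)$, implied constants may also depend on the constant in this assumption. They never depend on $\kappa$.

\begin{lemma}\label{lemlyap}
Let $G(a)=q^{2(|a|-\ell)_+}$. If $|Z_0|\le\ell+O(1)$, then uniformly in $t$,
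\[
\E G(Z_t)=O(1),\qquad\E(b_{Z_t}+d_{Z_t})^2=O(1),\qquad\E Z_t^2=O\left((1+\ell)^2\right).
\]
In particular, the probability of a jump in a given time interval of length $s$ is $O(s)$.
\end{lemma}
\begin{proof}
For $|a|\ge\ell+1$, \eqref{rates} gives $\mathcal QG(a)\le G(a)\big(q^2-(1-q^{-2})q^{|a|-\ell}\big)$. This is at most $-G(a)$ once $|a|-\ell$ exceeds a constant. For the other values of $a$, both $G$ and the rates are bounded. Hence $\mathcal QG\le O(1)-G$, which gives the first estimate. The others follow from it.
\end{proof}

In the rest of this section, $Z$ is the $\kappa_n$-walk, so that $\ell=\ell_n$. The next two lemmas follow the approach of \cite[Sections 3 and 5]{Mes}.

\begin{lemma}\label{lemcouple}
Assume that $Z_0=X_0-m$, $|Z_0|\le\ell+O(1)$ and $k\nu\le2n^5$. Then $X$ and $Z$ can be coupled so that the following holds with probability $1-O(n^7\eta)$. For all $i\le k$, the variables $\delta_{2i-1}$ and $\delta_{2i}$ equal the numbers of upward and downward jumps of $Z$ in $((i-1)\nu,i\nu]$. The same is true for $X^*$.
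\end{lemma}
\begin{proof}
By Theorem~\ref{thmcompare}, it suffices to treat $X^*$. Condition on $X^*_{2i-2}=x=m+a$. Note that
\[
\nu b_a=\frac{q^{-x}}{q-1}+\lambda,\qquad\nu d_a=\frac{q^{x-n}}{q-1}+\lambda.
\]
Put $\varepsilon=\nu(b_a+d_a)$, so that $q^{-n}=O(\varepsilon^2)$. By \eqref{unif}, the pair $(\delta^*_{2i-1},\delta^*_{2i})$ equals $(1,0)$ with probability $\nu b_a+O(\varepsilon^2)$, equals $(0,1)$ with probability $\nu d_a+O(\varepsilon^2)$, and has sum at least $2$ with probability $O(\varepsilon^2)$.

The same estimates hold for the jump counts of the walk started at $a$ and run for time $\nu$, because the rates at neighboring sites differ by a factor of at most $q$. Couple the two processes optimally at each step. By Lemma~\ref{lemlyap}, the probability of a failure is $O(k\nu^2)=O(n^5\eta)$.
\end{proof}

\begin{lemma}\label{lemstart}
Fix $0<\varepsilon<1$, and assume that $\varepsilon\le t_n\le n^5$. Let $a_n$ be integers such that $a_n+\ell_n$ is bounded and $q^{a_n+\ell_n}\le\varepsilon^2$. Then, up to a total variation error $O(\varepsilon)+o(1)$, the law of
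\[
(\dim\ker C_{2k_n},\ \dim\ker C_{2k_n+1}-m)
\]
is a mixture of the laws of $(D_{a_n,s},D_{a_n,s}+Z_{a_n,s})$ over $s\in[t_n-\varepsilon,t_n]$. The constant in $O(\varepsilon)$ depends only on $q$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lemker} and Theorem~\ref{thmcompare}, we may work with $X^*$ started at $0$. Let $h=m+a_n\le m$. Then $q^h\nu\le\varepsilon^2$. Also $h\to\infty$, because $q^h$ is of order $1/\nu$.

Let $\tau$ be the first $i$ such that $X^*_{2i-2}+\delta^*_{2i-1}\ge h$ or $\delta^*_{2i}>0$. Before $\tau$, the sequence $X^*_{2i}$ is nondecreasing. From a level $y<h$, a double step increases it or stops with probability at least $q^{-y-1}$. So $\E\tau=O(q^h)$, and $\PP(\nu\tau>\varepsilon)=O(\varepsilon)$.

From a level $y<h$, the event $y+\delta^*_{2i-1}>h$ requires $\delta^*_{2i-1}\ge2$, and so it has probability $O(q^{-2h})$ by \eqref{unif}. If it does not occur, then $X^*_{2i-1}\ge m$, and $\delta^*_{2i}>0$ has probability $O(\nu)$. Hence, outside an event of probability $O(q^{-2h}+\nu)\E\tau=o(1)+O(\varepsilon^2)$, we have $X^*_{2\tau}=h$ and $\delta^*_{2i}=0$ for all $i\le\tau$.

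Now use the strong Markov property at time $2\tau$ and Lemma~\ref{lemcouple}, with $s=t_n-\nu\tau$. By Lemma~\ref{lemlyap}, we have $\delta^*_{2k_n+1}=0$ with conditional probability $1-o(1)$.
\end{proof}

\begin{lemma}\label{lemlast}
If $t_n\le n^5$, then $\dTV(\dim\ker\widehat C_{2k_n},L_{t_n})\to0$, where $L$ is defined by the $\kappa_n$-walk.
\end{lemma}
\begin{proof}
Take $V_0=0\oplus\F_q^m$, and write $V=V_{2k+1}$ and $d=\dim V$. By Lemmas~\ref{lemlyap} and~\ref{lemcouple}, the pair $(D'_k,d-m)$ is within $o(1)$ of $(D_{0,t_n},Z_{0,t_n})$ in total variation. By Lemma~\ref{lemker}, it remains to find the conditional law of $\dim(V\cap\ker M')$ given $\cF_{2k+1}$.

Let $\Psi_j=\sum_{v\in V_j\cap\cS}\rho(v)^m$. Then $\Psi_j\le q^n$ and $\E\Psi_1\le\eta$. By \eqref{Tbound}, $T(u,v)\le\rho(u)^m\rho(v)^m$, so \eqref{twostep} gives
\[
\E(\Psi_j\mid\cF_{j-2})\le\eta\sum_{u\in V_{j-2}}\rho(u)^m\le\eta\left(1+2q^{-m}|V_{j-2}|+\Psi_{j-2}\right).
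\]
Let $\mathcal E_l$ be the event that $\dim V_j=l$ for all odd $j$ from $\max(1,2k+1-2n)$ to $2k+1$. Iterating the last inequality over these $j$, and using $(\eta q)^n\le\eta$, we get
\[
\E\Psi_{2k+1}\one(\mathcal E_l)=O\left(\eta(1+q^{l-m})\right).
\]
Since $n\nu\to0$, Lemmas~\ref{lemlyap} and~\ref{lemcouple} show that one of $\mathcal E_0,\dots,\mathcal E_n$ occurs with probability $1-o(1)$. By Markov's inequality and a union bound, $\Psi_{2k+1}\le n^2\eta(1+q^{d-m})$ with probability $1-o(1)$. Condition on $\cF_{2k+1}$ and assume this bound.

Let $d'=\min(d,m+\lceil\log_qn\rceil)$. By averaging, some $d'$-dimensional subspace $V'\subset V$ satisfies
\[
\sum_{v\in V'\cap\cS}\rho(v)^m\le q^{d'-d}\Psi_{2k+1}=O(n^3\eta).
\]
By \eqref{swap}, $V'\cap\ker M'$ is within $O(n^4\eta)$ of $V'\cap\ker U$ for a uniform $m\times n$ matrix $U$. If $d'<d$, it follows that with probability $1-o(1)$ both $M'$ and $U$ map $V'$, and hence $V$, onto $\F_q^m$. So in every case, $\dim(V\cap\ker M')$ is within $o(1)$ of the corank of a uniform $m\times d$ matrix.

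The latter is within $o(1)$ of $(d-m)_++J_{|d-m|}$, uniformly in $d$. Indeed, for bounded $|d-m|$ this is the definition of $J$, and in general both variables equal $(d-m)_+$ with probability $1-O(q^{-|d-m|})$.
\end{proof}

\section{The corank at criticality -- The proof of Theorem~\ref{thmcrit}}\label{seccrit}

No $(x,y,\kappa)$-walk explodes, since its rates of jumping away from $0$ are bounded. Thus, for a fixed starting point, the law of the path on a bounded time interval is continuous in $(x,y,\kappa)$ in total variation. With Lemma~\ref{lemlast}, this proves all the statements about $\widehat C_{2k_n}$.

If $t_n\to0$, then $X^*$ can be coupled with the chain for uniform entries so that they agree up to step $2k_n$ with probability at least $1-2k_n\lambda_n\to1$. Also $k_n\theta_n\to0$. The remaining statements of (a) hold for uniform entries by \cite[Theorems 1.2(a) and 1.3(a)]{Mes}, so Theorem~\ref{thmcompare} gives them in general.

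Next, we construct the walk from $-\infty$ when $x>0$. The walk started at $a$ hits $a+1$ almost surely. As $a\to-\infty$, this passage consists of a single jump with probability $1-O(q^a)$, and its first holding time has mean $O(q^a)$. Here the constants depend on the parameters. Concatenate independent passages for all $a\in\Z$. By the Borel--Cantelli lemma, the passages with $a<0$ have a finite total duration and finitely many downward jumps. This defines $(D_{-\infty,t},Z_{-\infty,t})$ for $t>0$.

After the hitting time of $a$, this process is a walk started at $a$. These hitting times tend to $0$ as $a\to-\infty$, and a given $t>0$ is almost surely not a jump time. Hence
\begin{equation}\label{entrance}
(D_{a,s},Z_{a,s})\to(D_{-\infty,t},Z_{-\infty,t})\qquad\text{as }a\to-\infty\text{ and }s\to t.
\end{equation}

Now let $h_n$ be integers with $x_n=q^{m-\ell_n-h_n}\to x\in(0,\infty)$. In case (b), we take $h_n=m$ and $x=1-\kappa$. Shifting the $\kappa_n$-walk by $m-h_n$ gives the walk with parameters
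\[
\left(x_n,(1-\kappa_n)^2/x_n,\kappa_n\right)\to\left(x,(1-\kappa)^2/x,\kappa\right).
\]
Fix a large negative $a$, and apply Lemma~\ref{lemstart} with $a_n=h_n-m+a$ and $\varepsilon=(2q^a/x)^{1/2}$. Let first $n\to\infty$ and then $a\to-\infty$. By \eqref{entrance},
\[
(\dim\ker C_{2k_n},\ \dim\ker C_{2k_n+1}-h_n)\to(D_{-\infty,t},\ D_{-\infty,t}+Z_{-\infty,t})
\]
in terms of the limiting walk. This proves (b).

In case (c), the limiting walk jumps down at constant rate $1$, so $D_{-\infty,t}$ is Poisson with mean $t$ for every $x$. Every subsequence has a further subsequence along which suitable integers $h_n$ exist. This completes the proof of (c).

\section{Gaussian limits -- The proof of Theorem~\ref{thmgauss}}\label{secgauss}

\subsection{The central limit theorem for the walk}

Let $\kappa<1$. By symmetry, $\pi(-a)=\pi(a)$ and $\gamma_{-a-1}=\gamma_a$. For $a\ge0$, \eqref{rates} gives
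\begin{equation}\label{gamma}
\gamma_a\le\pi(a)\le\gamma_{a-1},\qquad\frac{\gamma_a}{\gamma_{a-1}}=\frac{b_a}{d_a}\le\min(1,q^{\ell-a}),\qquad\sum_{i\ge a}\gamma_i=O(1+\ell)\gamma_a.
\end{equation}
In particular, $\mu(\kappa)\le2$.

\begin{lemma}\label{lemconst}
We have $0\le\beta_a\le1$. The functions $\mu$ and $\sigma^2$ are continuous and positive on $[0,1)$, and they tend to $1$ and $2/3$, respectively, as $\kappa\to1$.
\end{lemma}
\begin{proof}
The function $d$ is increasing with $\pi$-mean $\mu$, so $\beta_a\ge0$. Since $\sum_{i\le a}\pi(i)(b_i-d_i)=\gamma_a$, symmetry gives
\[
\gamma_a(1-\beta_a)=\sum_{i\le a}\pi(i)(b_i-\mu)=\sum_{i\ge-a}\pi(i)(d_i-\mu)=\gamma_a\beta_{-a-1}.
\]
Thus $\beta_a+\beta_{-a-1}=1$ and $\beta_a\le1$. Continuity follows from \eqref{gamma} by dominated convergence, and $\sigma^2\ge\mu/2>0$.

Let $\kappa\to1$, so that $\ell\to\infty$. For $|a|\le\ell$, the relations $\pi(i+1)/\pi(i)=b_i/d_{i+1}$ show that both $\pi(a)$ and $\gamma_a$ equal $\pi(0)(1+O(q^{|a|-\ell}))$. By \eqref{gamma}, their sums over $|a|>\ell$ are $O(\pi(0))$. Hence $1/\pi(0)=2\ell+O(1)$ and $\mu\to1$.

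Since $d_i=\kappa+q^{i-\ell}$, we have
\[
\gamma_a\beta_a=(\mu-\kappa)\sum_{i\le a}\pi(i)+O\left(\pi(0)q^{a-\ell}\right).
\]
Adding the cases $a=-1$ and $a=0$ gives $\mu-\kappa=\pi(0)(1+O(q^{-\ell}))$. Therefore, for $|a|\le\ell$,
\[
\beta_a=\frac{a+\ell}{2\ell}+O\left(\ell^{-1}+q^{|a|-\ell}\right).
\]
It follows that $\sigma^2\to\int_0^1\left(u^2+(1-u)^2\right)du=2/3$.
\end{proof}

\begin{lemma}\label{lemclt}
Consider the $\kappa_n$-walk with $|Z_0|\le\ell_n+O(1)$. Then $\E D_s=\mu(\kappa_n)s+O(1+\ell_n)$. If $\kappa_n\to\kappa$ and $s_n/(1+\ell_n)^2\to\infty$, then
\[
\frac{D_{s_n}-\mu(\kappa_n)s_n}{\sigma(\kappa)\sqrt{s_n}}
\]
converges to a standard normal variable, and its second moment tends to $1$.
\end{lemma}
\begin{proof}
For a function $0\le f\le b+d$ with $\pi$-mean $\bar f$, define $g_f$ up to a constant by
\[
g_f(a+1)-g_f(a)=\frac1{\gamma_a}\sum_{i\le a}\pi(i)(\bar f-f(i))=-\frac1{\gamma_a}\sum_{i>a}\pi(i)(\bar f-f(i)).
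\]
Then $\mathcal Qg_f=\bar f-f$. We have $\bar f\le4$ and $\pi(i)f(i)\le\gamma_i+\gamma_{i-1}$. So the increments of $g_f$ are $O(1+\ell)$ by \eqref{gamma}, where we use the second sum for $a\ge0$ and the first for $a<0$. The increments of $g_d$ are the numbers $\beta_a\in[0,1]$.

The process
\[
\mathcal M_s=D_s-\mu(\kappa_n)s+g_d(Z_s)-g_d(Z_0)
\]
is a martingale. By Lemma~\ref{lemlyap}, it differs from $D_s-\mu(\kappa_n)s$ by $O(1+\ell)$ in $L^2$. This gives the estimate on the mean.

The martingale jumps by $\beta_a$ at a step $a\to a+1$, and by $1-\beta_a$ at a step $a+1\to a$. So its predictable quadratic variation is $\langle\mathcal M\rangle_s=\int_0^sf(Z_u)\,du$, where
\[
f(a)=b_a\beta_a^2+d_a(1-\beta_{a-1})^2\qquad\text{and}\qquad\bar f=\sigma^2(\kappa_n).
\]
The process $\langle\mathcal M\rangle_s-\bar fs+g_f(Z_s)-g_f(Z_0)$ is also a martingale, and it jumps by $O(1+\ell)$ at each step of the walk. Thus Lemma~\ref{lemlyap} gives
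\[
\left\|\langle\mathcal M\rangle_s-\sigma^2(\kappa_n)s\right\|_2=O\left((1+\ell)\sqrt s+(1+\ell)^2\right).
\]
Hence $\langle\mathcal M\rangle_{us_n}/s_n\to\sigma^2(\kappa)u$ in $L^2$ for each $u\ge0$. This gives the convergence of the second moment. Since the jumps of $\mathcal M$ are bounded, the martingale central limit theorem \cite[Theorem 7.1.4]{EK} gives the convergence in distribution.
\end{proof}

\subsection{Cutting the matrix into pieces}

For an interval $I$, let $\Delta(I)$ be the corank of the matrix formed by the block columns indexed by $I$. Thus $\dim\ker C_{2k}=\Delta([1,k])$, and disjoint intervals give independent variables. If $I$ and $I'$ are adjacent, the two column spaces can meet only within one block row. Hence
\begin{equation}\label{additive}
0\le\Delta(I\cup I')-\Delta(I)-\Delta(I')\le n.
\end{equation}
By Fekete's lemma, the limit defining $\mu_n$ exists, and
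\begin{equation}\label{mean}
|\E\dim\ker C_{2k}-\mu_nk\nu|\le n\qquad\text{for all }k.
\end{equation}

\begin{lemma}\label{lempiece}
If $k\nu\sim n^4$, then $Y=\dim\ker C_{2k}$ can be coupled with the $\kappa_n$-walk so that $\|Y-D_{0,k\nu}\|_2=O(n)$.
\end{lemma}
\begin{proof}
Take $V_0=0\oplus\F_q^m$. By Lemma~\ref{lemker}, $0\le D'_l-\dim\ker C_{2l}\le m$ for every $l$. Let $k_0=\lceil1/(4\nu)\rceil$. The walk leaves $0$ at rate $2$, so Lemma~\ref{lemcouple} gives
\[
\PP(\Delta([1,k_0])=0)\ge e^{-1/2}-o(1)\ge\frac12.
\]
Cut the positive integers into consecutive intervals $I$, each as short as possible subject to $\Delta(I)>0$. Each of them has $\Delta(I)\le n$. Their lengths are i.i.d., and exceed $k_0$ with probability at least $1/2$. So the number $\mathcal N$ of intervals needed to cover $[1,k]$ is dominated by the number of fair coin tosses needed to get $\lceil k/k_0\rceil$ heads. By \eqref{additive}, $Y\le2n\mathcal N$, and therefore $\E Y^4=O(n^{20})$.

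Thus both $D'_k$ and $D_{0,k\nu}$ have fourth moment $O(n^{20})$. Under the coupling of Lemma~\ref{lemcouple}, the Cauchy--Schwarz inequality gives
\[
\E(D'_k-D_{0,k\nu})^2=O\left(n^{10}(n^7\eta)^{1/2}\right)=O(1).\qedhere
\]
\end{proof}

Note that $\ell_n=O(n)$. Lemmas~\ref{lemclt} and~\ref{lempiece} together with \eqref{mean} give $\mu_n=\mu(\kappa_n)+O(n^{-3})$. By passing to subsequences, it remains to consider two cases.

\medskip\noindent\emph{Case 1: $t_n\le n^5$.} Here $(\mu_n-\mu(\kappa_n))t_n=o(\sqrt{t_n})$. By Lemma~\ref{lemlyap}, the position of the walk is $o(\sqrt{t_n})$ in probability, and the variables $J_u$ are tight. The statement for $\widehat C_{2k_n}$ now follows from Lemmas~\ref{lemlast} and~\ref{lemclt}. For the other two models, apply Lemmas~\ref{lemstart} and~\ref{lemclt} with $a_n=\lfloor2\log_q\varepsilon-\ell_n\rfloor$, and let $\varepsilon\to0$ after $n\to\infty$.

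\medskip\noindent\emph{Case 2: $t_n>n^5$.} The three choices of $Y_n$ differ by $O(n)=o(\sqrt{t_n})$, so we only treat $\Delta([1,k_n])$. Split $[1,k_n]$ into $N=\lfloor t_n/n^4\rfloor$ intervals $I_1,\dots,I_N$ whose lengths differ by at most one. Note that $N\to\infty$ and $|I_i|\nu\sim n^4$.

By Lemmas~\ref{lemclt} and~\ref{lempiece}, for either of the two possible lengths, $(\Delta(I_i)-\E\Delta(I_i))/n^2$ converges to a centered normal variable of variance $\sigma^2(\kappa)$, and so does its second moment. The squares of these variables are therefore uniformly integrable. By Lindeberg's theorem,
\[
\frac1{\sigma(\kappa)\sqrt{t_n}}\sum_{i=1}^N\left(\Delta(I_i)-\E\Delta(I_i)\right)
\]
converges to a standard normal variable.

Let $\mathcal R=\Delta([1,k_n])-\sum_i\Delta(I_i)$. Apply \eqref{additive} at the two ends of $I_i$. This writes $\mathcal R$ as a function of the block columns outside $I_i$ plus a term in $[0,2n]$. So resampling the block columns in $I_i$ changes $\mathcal R$ by at most $2n$. The Efron--Stein inequality gives $\Var\mathcal R\le2n^2N=o(t_n)$. Together with \eqref{mean}, this proves Theorem~\ref{thmgauss}.

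\section{The intermediate phase -- The proof of Theorem~\ref{thmbrown}}\label{secbrown}

Here $\ell_n\to\infty$, $\kappa_n\to1$ and $t_n=O(n^2)$. Consider the $\kappa_n$-walk up to a time $s=t_n+O(1)$, started at $-\ell+O(1)$ or at $0$. Put $z=0$ in the first case and $z=w/2$ in the second. Let $U_s$ be the number of upward jumps. We claim that
\begin{equation}\label{UD}
\frac{(U_s-\kappa_ns,\ D_s-\kappa_ns)}{\sqrt s}\to(\Theta_z^+,\Theta_z^-).
\end{equation}
We have $\kappa_nt_n=k_n\lambda_n$ and $D_s+Z_s=Z_0+U_s$. If $Z_0=0$, then $D_s+(Z_s)_+=\max(U_s,D_s)$. So, as in Case~1 above, the theorem follows from \eqref{UD} and Lemmas~\ref{lemstart} and~\ref{lemlast}.

To prove the claim, write $U=N^++\widetilde\Lambda^+$ and $D=N^-+\widetilde\Lambda^-$. Here $N^\pm$ are independent Poisson processes of rate $\kappa_n$, and $\widetilde\Lambda^\pm$ count the remaining jumps, which have intensities $q^{\mp Z-\ell}$. Let $h=2\log_qs$, so that $h=o(\sqrt s)$ and $h=o(\ell)$. Let $I=[-\ell+h,\ell-h]$, and let $\bar Z_u$ be the point of $I$ closest to $Z_u$.

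The expected number of jumps of $\widetilde\Lambda^+$ which land above $-\ell+h$ is at most $sq^{1-h}=o(1)$. The same holds for the jumps of $\widetilde\Lambda^-$ which land below $\ell-h$. By \eqref{rates} and Lemma~\ref{lemlyap}, the expected number of jumps away from $0$ starting at sites $|a|\ge\ell+h$ is $O(sq^{-2h})=o(1)$.

If none of these jumps occurs, then $|Z-\bar Z|\le2h+1$ on $[0,s]$. Moreover, $\bar Z$ is then exactly the reflection in $I$ of the path
\[
Z_0+N^+-N^-+(\bar Z-Z),
\]
and the regulators are $\widetilde\Lambda^\pm$. Shift the left end of $I$ to $0$, and rescale time by $s$ and space by $\sqrt s$. The centered processes $N^\pm$ converge to $B^\pm$, the path above converges to $z+B^+-B^-$ if $z<\infty$, and the length of the interval tends to $w$.

For reflection in a fixed compact interval, the regulators are uniquely determined by the c\`adl\`ag input path, and depend continuously on it in the uniform norm on $[0,1]$; see \cite[Section 14.8]{Whitt}. If $w<\infty$, a further rescaling by a factor tending to $1$ makes the interval equal to $[0,w]$. Then \eqref{UD} follows from the continuous mapping theorem.

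If $w=\infty$, the oscillation of the input path is $o(\ell)$ in probability. When $Z_0=0$, both regulators therefore vanish with probability $1-o(1)$. When $Z_0=-\ell+O(1)$, with probability $1-o(1)$ the upper regulator vanishes, and the lower one is the running maximum of the negative part of the shifted path. This gives \eqref{UD} in the remaining cases.

\section{Cokernels -- The proof of Theorem~\ref{thmcok}}\label{seccok}

In this section, constants depend on $p$, $e$ and $\varrho$. Note that the hypothesis forces $\varrho\ge1/p$. Let $R=\Z/p^e\Z$. For a submodule $V\subset R^n$, we view $V[p]=\{v\in V:pv=0\}$ as a subspace of $\F_p^n$.

For $f\le e$, define $V_j^{(f)}\subset(\Z/p^f\Z)^n$ as in Section~\ref{secideas}, starting from the whole module or from its last $m$ coordinates. Write $V_j=V_j^{(e)}$ and $K_j=V_{j-1}\cap\ker M_j$. The identity $V^{\perp\perp}=V$ holds over these rings. So \eqref{twostep} and Lemma~\ref{lemker} remain true, with length in place of dimension.

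Let $O_j$ be the orbit of the tuple $(V_j^{(f)})_{f\le e}$ under $\mathrm{GL}_n(R)$. The group $\cok(C)\otimes R$ is determined by the sizes of the kernels of $C$ modulo $p,\dots,p^e$. For $C_{2k}$ and $C_{2k-1}$, it is therefore a function of $O_0,\dots,O_{2k}$.

\begin{lemma}\label{lemorbit}
The orbit $O_j$ is determined by the tuple $(V_{j-1}^{(f)})_f$ and by $K_j$. For Haar entries, $(O_j)$ is a Markov chain.
\end{lemma}
\begin{proof}
We have $p^{e-f}V_j^{(f)}\subset V_j$. This is clear for $j\le1$, and it follows from \eqref{twostep} in general.

Assume that $M$ and $\widetilde M$ have the same kernel on $V_{j-1}$. Then $Mv\mapsto\widetilde Mv$ is an isomorphism between two submodules of $R^n$. It extends to some $g\in\mathrm{GL}_n(R)$. Indeed, write the first submodule as $\bigoplus_iRp^{a_i}u_i$, where $a_i<e$ and the $u_i$ are part of a basis. The image of $p^{a_i}u_i$ is annihilated by $p^{e-a_i}$, so it has the form $p^{a_i}u_i'$. By injectivity, the $u_i'$ are independent modulo $p$, so they are also part of a basis.

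By the inclusion above, $\widetilde M=gM$ on each $V_{j-1}^{(f)}$. So the two resulting tuples differ by $(g^T)^{-1}$. The Markov property follows from the invariance of the Haar measure under right multiplication.
\end{proof}

In this section, let $\cS$ be the set of nonzero vectors of $\F_p^n$ with at most $\varepsilon n$ nonzero coordinates. The atoms of the entries modulo $p$ are at most $\sqrt\varrho<1$. So their nontrivial Fourier coefficients on $R$ are bounded away from $1$ in absolute value. Since $\varrho<p^{-1/4}$, we can choose $\varepsilon>0$, and then a new $\eta=\exp(-c'n)$ with $c'>0$, such that
\begin{equation}\label{choice}
|\cS|\varrho^m\le\eta,\qquad|\cS|^2\varrho^{2n}\le\eta p^{-m},
\end{equation}
and $|\varphi_i(v)|\le\eta^e$ for every row and every $v\in R^n$ with more than $\varepsilon n$ nonzero coordinates.

We use two consequences. For $v\in\F_p^n\setminus(\cS\cup\{0\})$, any $s\le n$ rows take prescribed values at $v$ with probability at most $2p^{-s}$. Also, as in Section~\ref{secthreshold}, a nontrivial homogeneous linear equation in the entries holds modulo $p$ with probability at most $\varrho$.

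Let $L\ne0$ be a submodule with $L[p]\cap\cS=\emptyset$. Every nonzero $v\in L$ has a nonzero multiple in $L[p]$, so it has more than $\varepsilon n$ nonzero coordinates. Since $|L|\le|L[p]|^e$,
\[
\min\Big(1,\sum_{v\in L\setminus\{0\}}|\varphi_i(v)|\Big)\le\min\left(1,\eta^e|L[p]|^e\right)\le2\eta\left(|L[p]|-1\right).
\]
Therefore, for a matrix $M$ with $s\le n$ rows, Lemma~\ref{lemswap} gives
\begin{equation}\label{swapR}
\dTV(V\cap\ker M,V\cap\ker U)=O(n)\left(\varrho^s|V[p]\cap\cS|+\eta p^{-s}|V[p]|\right).
\end{equation}

Let $W_j$ be the weights of Lemma~\ref{lemweights} for $(O_j)$ and its Haar version. Put $s_j=|V_j[p]\cap\cS|$ and $y_j=p^{-n}|V_j[p]|$. Note that $y_j$ and $|K_j|$ are functions of $O_{j-1}$ and $O_j$. By Lemma~\ref{lemorbit} and \eqref{swapR}, the error of the step from $j$ to $j+1$, given $\cF_j$, is $O(n)(\varrho^ns_j+\eta y_j)$.

For $j\le1$, we have $\varrho^ns_j\le\eta$. Let $j\ge2$ and $v\in V_j[p]$. Then $M_j^Tv=M_{j-1}u$ for some $u\in V_{j-2}$, and $pu\in K_{j-1}$. Hence
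\[
s_j\le|\cS|\one(K_{j-1}\ne0)+\left|\left\{(u,v)\in V_{j-2}[p]\times\cS:M_{j-1}u=M_j^Tv\right\}\right|.
\]
Given $\cF_{j-2}$, the last term has expectation at most $2|\cS|^2\varrho^n+2|\cS|y_{j-2}$. By \eqref{choice},
\[
\varrho^n\E W_js_j=O(\eta)\left(\E W_{j-1}\one(K_{j-1}\ne0)+\E W_{j-2}y_{j-2}+p^{-m}\right).
\]
Write $\E^H$ for expectation in the Haar model. By Lemma~\ref{lemweights}, the distance between the two orbit processes up to time $N=2k+1$ is
\begin{equation}\label{orbitdist}
O(n\eta)\Big(1+Np^{-m}+\sum_{j<N}\E^H\left(y_j+\one(K_{j+1}\ne0)\right)\Big).
\end{equation}

In the Haar model, $M_{j+1}$ is a uniform linear map on $V_j[p]$. So $y_j\le p\,\PP(K_{j+1}\ne0\mid\cF_j)+p^{-n}$ by \eqref{unif}. By Lemma~\ref{lemker}, the total length of $K_2,K_4,\dots,K_{2k+2}$ is the length of the kernel of a matrix over $R$. This is at most $e$ times the corank of that matrix modulo $p$, which has expectation $O(n+kp^{-m})$ by Lemma~\ref{lemactivity} with $\lambda=0$. The total length of $K_1,K_3,\dots,K_{2k+1}$ differs from the even total by at most $en$. Thus \eqref{orbitdist} is $O(n^2\eta(1+kp^{-m}))$. This proves the theorem for $C_{2k}$ and $C_{2k-1}$.

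For $\widehat C_{2k}$, we append one more step to the process, which records the sizes $|V_N^{(f)}\cap\ker M'|$ for $f\le e$. They are determined by the tuple at time $N$ and by $V_N\cap\ker M'$. In the Haar model, their conditional law depends only on $O_N$. By \eqref{swapR} with $s=m$, this step adds an error $O(n\eta)(1+p^{-m}\E^H|V_N[p]|)$.

A quotient of a module needs no more generators than the module itself. So \eqref{twostep} gives
\[
\E^H\left(|V_j[p]|\ \big|\ \cF_{j-1}\right)\le1+|(M_{j-1}V_{j-2})[p]|\le1+|V_{j-2}[p]|.
\]
Since $\E^H|V_1[p]|\le1+p^m$, we get $\E^H|V_N[p]|\le p^m+k+1$. The additional error is thus $O(n\eta(1+kp^{-m}))$, and Theorem~\ref{thmcok} follows.

\end{document}
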